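\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\def\F{\mathbb{F}}

\begin{document}
\centerline{\bf A SHORT PROOF OF THE THEOREM OF LASJAUNIAS AND YAO}
\centerline{\bf ON HYPERQUADRATIC CONTINUED FRACTIONS}
\centerline{\bf WITH PARTIAL QUOTIENTS OF DEGREE 1}
\vskip 0.5 cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} In 2014, A. Lasjaunias and J.-Y. Yao computed the continued fractions of a large family of algebraic power series in odd characteristic, and found that every partial quotient has degree one. We give a short proof of their theorem, with all its explicit formulas. After an affine change of the complete quotients, it reduces to one identity between $2\times 2$ matrices.

\vskip 0.5 cm
\noindent{\bf 1. Introduction and results}

This note deals with continued fractions of algebraic power series over a finite field, a subject which began with the work of Baum and Sweet [2]. Background can be found in Schmidt [14] and Thakur [16, Chap. 9].

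Throughout, $p$ is an odd prime, $q>1$ and $r>1$ are powers of $p$, and $k=(r-1)/2$. We write $\F(q)=\F_q((1/T))$, with the absolute value $|x|=|T|^{\deg x}$, where $|T|>1$. An irrational $\alpha\in\F(q)$ has an infinite expansion $[a_1,a_2,\dots]$, in which the partial quotient $a_n$ is the polynomial part of the complete quotient $\alpha_n=[a_n,a_{n+1},\dots]$. If $\alpha$ is the image of $\alpha^r$ under a linear fractional map over $\F_q(T)$, it is called hyperquadratic.

Mills and Robbins [13] found, in odd characteristic, nonquadratic series of this kind whose partial quotients all have degree one. Larger families were obtained by Lasjaunias [7, 8, 9] and by Gomez and Lasjaunias [6]. The general theorem, which is our subject, is due to Lasjaunias and Yao [12]. Here is a small instance of it.

\vskip 0.3 cm
\noindent{\bf Example.} {\it In $\F(3)$, the element satisfying $\alpha=[T+1,-T+1,\alpha_3]$ and $\alpha^3=T-(T^2+1)\alpha_3$ is $[T+1,W_1,W_2,\dots]$, where the word $W_m$ has length $3^m$, its first and last letters are $(-1)^mT+1$, and its other letters are $(-1)^mT$.}
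\vskip 0.3 cm

In general, one fixes an integer $l\geq1$, elements $a,\epsilon_1,\epsilon_2,\lambda_1,\dots,\lambda_l$ of $\F_q^*$ and $\mu_1,\dots,\mu_l$ of $\F_q$, and one puts
$$P=(T^2+a)^k,\qquad Q=a^{-1}(TP-T^r).$$
By [8, Theorem 1], exactly one infinite continued fraction $\alpha\in\F(q)$ satisfies
$$a_i=\lambda_iT+\mu_i\quad(1\leq i\leq l)\qquad\text{and}\qquad\alpha^r=\epsilon_1P\alpha_{l+1}+\epsilon_2Q.\eqno{(*)}$$
We quote this only to name $\alpha$. Our proof applies to any irrational solution of $(*)$ and uses no outside result.

The only earlier proof that we know of the theorem below is the one in [12]. It first expands $P/(Q+x)$, for $x\in\F_q$, by a computation with continuants. It then follows the relation $(*)$ along the expansion of $\alpha$, with three coefficients which change at every step. An induction in five cases shows that the process never stops, and a further long computation gives the closed formulas. The later notes [10, 11], on related families, also rely on continuants.

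We keep the idea of following a relation along the expansion, which goes back to [13] and [8]. However, we replace $\alpha_n$ by an affine image $y_n$ for which the relation is $y_n^r=Py_{(n-1)r+l+1}$ at every step. There are then no coefficients to follow, and the closed formulas can be read off. The parameters we use are modelled on the Geronimus relations and on sieved orthogonal polynomials.

Section 2 contains the change of variable and Section 3 the matrix identity. The theorem is proved in Section 4, and the link with orthogonal polynomials is described in Section 5.

\vskip 0.5 cm
\noindent{\bf Theorem} (Lasjaunias and Yao [12]){\bf .} {\it Let $\alpha$ be defined by $(*)$. Put $\delta_1=a\lambda_1^r+\epsilon_2$, $\nu_1=0$ and, for $1\leq i<l$,
$$\delta_{i+1}=a\lambda_{i+1}^r-\frac{\delta_i}{\Delta_i},\qquad\nu_{i+1}=\frac{\nu_i-\mu_i^r}{\Delta_i},\qquad\text{where }\ \Delta_i=a^{r-2}\delta_i^2+(\nu_i-\mu_i^r)^2.\eqno{(C_1)}$$
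Suppose that $\Delta_1,\dots,\Delta_{l-1}$ and $\delta_1,\dots,\delta_l$ are nonzero, and that
$$(C_2)\quad\delta_l=-a(\epsilon_1/\epsilon_2)^r,\qquad\qquad(C_3)\quad\nu_l=\mu_l^r.$$
Then $a_n=\lambda_nT+\mu_n$ with $(\lambda_n,\mu_n)\in\F_q^*\times\F_q$, for every $n\geq1$.

To describe these coefficients, put $\sigma_i=a^{-1}\lambda_i^{-r}\delta_i$ and $\pi_i=(\nu_i-\mu_i^r)\delta_i^{-1}$ for $i\in I=\{1,\dots,l\}$, and $I^*=\{i\in I:\pi_i\neq0\}$. Let $f(n)=(n-1)r+l+1$ and $g(n)=f(n)+k$, with iterates $f^m$ and $g^m$, and let
$$F=\{f^m(i):m\geq1,\ i\in I\},\qquad G=\{g^m(i):m\geq1,\ i\in I^*\}.$$

{\rm(i)} We have $\lambda_{l+1}=\lambda_1^r\epsilon_1^{-1}$ and, for $n>l+1$,
$$\lambda_{n-1}\lambda_n=\begin{cases}
2a^{-1}(1-\sigma_i)^{-r^{m-1}}&\text{if }\ n=f^m(i)\in F,\\
2a^{-1}\sigma_i^{-r^{m-1}}&\text{if }\ n=f^m(i)+1\in F+1,\\
4a^{-1}(1+a^{2-r}\pi_i^2)^{-r^{m-1}}&\text{if }\ n=g^m(i)+1\in G+1,\\
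4a^{-1}&\text{otherwise.}
\end{cases}$$

{\rm(ii)} If $n>l$ and $n\notin G\cup(G+1)$, then $\mu_n=0$. If $n=g^m(i)\in G$, then
$$\mu_n/\lambda_n=-\mu_{n+1}/\lambda_{n+1}=\tfrac12(-a)^{(r^{m-1}(2-r)+1)/2}\,\pi_i^{r^{m-1}}.$$}

\noindent{\bf Remark:} In (i) and (ii), $m$ and $i$ range as in the definitions of $F$ and $G$. They are determined by $n$, because $f$ and $g$ are injective and take no value in $I$. The example is the case $q=r=3$, $l=2$, $(a,\epsilon_1,\epsilon_2)=(1,-1,1)$, where $\sigma_1=\sigma_2=-1$, $\pi_1=1$ and $\pi_2=0$.

\vskip 0.5 cm
\noindent{\bf 2. Notation and a change of variable for continued fractions}

For $e\in\F_q$ with $a+e^2\neq0$, we set
$$E_e(y)=T+e+\frac{a+e^2}{y+T-e}=\frac{(T+e)y+T^2+a}{y+T-e}.$$
This linear fractional map has determinant $-(a+e^2)$, so it is a bijection of $\F(q)\cup\{\infty\}$.

We call a pair $(w,e)\in\F_q^2$ {\it admissible} if $w\neq0,1$ and $a+e^2\neq0$. Given admissible pairs $(w_n,e_n)$ for $n\geq1$, we put $e_0=0$ and $c_n=w_n/(1-w_n)$. We shall tie these pairs to the coefficients $\lambda_n$ and $\mu_n$ by
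$$\mu_n=\lambda_n\bigl(w_ne_n-(1-w_n)e_{n-1}\bigr),\eqno{(A_n)}$$
$$\lambda_n\lambda_{n+1}\,w_n(1-w_{n+1})(a+e_n^2)=1.\eqno{(B_n)}$$

\noindent{\bf Lemma.} {\it Assume $(A_n)$ and $(B_n)$ for all $n\geq1$. Starting from an irrational $x_1\in\F(q)$, define $x_{n+1}$ and $y_n$, for $n\geq1$, by
$$x_n=\lambda_nT+\mu_n+\frac1{x_{n+1}}\qquad\text{and}\qquad x_n=\lambda_n\bigl(w_ny_n+(1-w_n)(T-e_{n-1})\bigr).\eqno{(1)}$$
Then $y_n=E_{e_n}(c_{n+1}y_{n+1})$ for all $n\geq1$.}

\vskip 0.3 cm
\noindent{\bf Proof:} By the second formula in (1) and $(A_n)$,
$$x_n-\lambda_nT-\mu_n=\lambda_nw_n(y_n-T-e_n).\eqno{(2)}$$
By the same formula at rank $n+1$ and $(B_n)$,
$$\frac1{x_{n+1}}=\frac1{\lambda_{n+1}(1-w_{n+1})(c_{n+1}y_{n+1}+T-e_n)}=\lambda_nw_n\,\frac{a+e_n^2}{c_{n+1}y_{n+1}+T-e_n}.$$
The two left-hand sides are equal, and we divide by $\lambda_nw_n$. \qed

\vskip 0.5 cm
\noindent{\bf 3. A matrix identity over $\F_q[T]$}

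We put $\phi(y)=y^r/P$ and, for $e\in\F_q$, $\hat e=(-a)^{-k}e^r$. Since $2k+1=r$, we have
$$1+\hat e^2/a=(1+e^2/a)^r.\eqno{(3)}$$
In particular $a+e^2\neq0$ implies $a+\hat e^2\neq0$. We denote by $E_0^k$ the $k$-th iterate of $E_0$.

\vskip 0.3 cm
\noindent{\bf Proposition.} {\it If $e\in\F_q$ and $a+e^2\neq0$, then $\ \phi\circ E_e=E_0^k\circ E_{\hat e}\circ E_0^k\circ\phi$.}

\vskip 0.3 cm
\noindent{\bf Proof:} We identify scalars with scalar matrices. The map $E_e$ has matrix $T+N+eJ$, where
$$N=\begin{pmatrix}0&T^2+a\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad N^2=T^2+a,\qquad JN=-NJ.$$
In characteristic $p$ we have $(T+N)^r=T^r+N^r=T^r+PN$. Also $(T+N)J(T+N)=(T^2-N^2)J=-aJ$. Therefore
$$(T+N)^k(T+N+\hat eJ)(T+N)^k=(T+N)^r+(-a)^k\hat eJ=T^r+PN+e^rJ.$$
As $P^2(T^2+a)=(T^2+a)^r$, the map with this matrix sends $y^r/P$ to
$$\frac{(T+e)^ry^r+(T^2+a)^r}{P\,\bigl(y^r+(T-e)^r\bigr)}=\frac{E_e(y)^r}{P},$$
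as required. \qed

\vskip 0.3 cm
The equality $(T+N)^r=T^r+PN$ is a matrix form of the identities for Fibonacci polynomials used in [13], [8] and [12].

\vskip 0.5 cm
\noindent{\bf 4. Proof of the theorem}

\vskip 0.2 cm
\noindent$\bullet$ {\it Step 1: the hypotheses.} The map $x\mapsto x^r$ is an automorphism of $\F_q$. So we may define $w_i,e_i\in\F_q$, for $i\in I$, by $w_i^r=\sigma_i$ and $e_i^r=-a\pi_i$. Then
$$\delta_i=a(\lambda_iw_i)^r,\qquad\nu_i=(\mu_i-\lambda_iw_ie_i)^r,\qquad\Delta_i=\bigl(\lambda_i^2w_i^2(a+e_i^2)\bigr)^r.$$
We substitute these values in $(C_1)$ and take $r$-th roots. For $1\leq i<l$, this gives
$$\lambda_{i+1}(1-w_{i+1})=\frac1{\lambda_iw_i(a+e_i^2)},\qquad\mu_{i+1}-\lambda_{i+1}w_{i+1}e_{i+1}=\frac{-e_i}{\lambda_iw_i(a+e_i^2)},$$
which amounts to $(B_i)$ and $(A_{i+1})$. The equality $\nu_1=0$ is $(A_1)$. The definition of $\delta_1$ and the conditions $(C_2)$ and $(C_3)$ become respectively
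$$\lambda_1^r(1-w_1^r)=-\epsilon_2/a,\qquad\lambda_lw_l=-\epsilon_1/\epsilon_2,\qquad e_l=0.\eqno{(4)}$$
By $(B_1),\dots,(B_{l-1})$ and (4), the pairs $(w_i,e_i)$ are admissible for $i\in I$.

\vskip 0.3 cm
\noindent$\bullet$ {\it Step 2: a candidate for the expansion.} The integers $j>l$ are divided into the blocks $f(n)\leq j<f(n+1)$, for $n\geq1$. The $n$-th block has length $r$ and midpoint $g(n)$. On it we define
$$w_j=\begin{cases}w_n^r&\text{if }j=f(n),\\1/2&\text{otherwise,}\end{cases}\qquad\qquad e_j=\begin{cases}\hat e_n&\text{if }j=g(n),\\0&\text{otherwise.}\end{cases}\eqno{(5)}$$
This is a valid recursion since $f(n)>n$. By (3) and induction, all the pairs $(w_j,e_j)$ are admissible. For $n>l$, we may therefore {\it define} $\lambda_n\in\F_q^*$ by $(B_{n-1})$ and $\mu_n\in\F_q$ by $(A_n)$. Now $(A_n)$ and $(B_n)$ hold for all $n\geq1$. Since $w_{l+1}=w_1^r$, we get from $(B_l)$ and (4)
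$$\lambda_{l+1}=\bigl(a\lambda_lw_l(1-w_1^r)\bigr)^{-1}=\lambda_1^r\epsilon_1^{-1}.\eqno{(6)}$$

\vskip 0.1 cm
\noindent$\bullet$ {\it Step 3: the candidate is the expansion of $\alpha$.} Define $x_n$ and $y_n$ by (1), with $x_1=\alpha$. By $(*)$ we have $x_{l+1}=\alpha_{l+1}$. Since $e_0=e_l=0$, formulas (1), (4) and (6) give
$$\alpha^r=(\lambda_1w_1)^ry_1^r-\epsilon_2T^r/a\qquad\text{and}\qquad\epsilon_1\alpha_{l+1}=(\lambda_1w_1)^ry_{l+1}-\epsilon_2T/a.$$
As $aQ=TP-T^r$, the equation in $(*)$ is thus simply $y_1^r=Py_{l+1}$. This is the case $n=1$ of
$$y_{f(n)}=\phi(y_n)\qquad\text{for all }n\geq1.\eqno{(7)}$$
To pass from $n$ to $n+1$, put $H=E_0^k\circ E_{\hat e_n}\circ E_0^k$. By (5), we have $c_j=1$ for $f(n)<j<f(n+1)$, and $c_{f(n+1)}=c_{n+1}^r$. So the Lemma, applied at the $r$ indices of the $n$-th block, gives
$$y_{f(n)}=H\bigl(c_{n+1}^r\,y_{f(n+1)}\bigr).$$
On the other hand, the Lemma at the index $n$ and the Proposition give
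$$\phi(y_n)=\phi\bigl(E_{e_n}(c_{n+1}y_{n+1})\bigr)=H\bigl(c_{n+1}^r\,\phi(y_{n+1})\bigr).$$
Since $H$ is injective, (7) follows by induction.

Call $n$ {\it good} if $x_n$ has leading term $\lambda_nT$. By (2), this is the same as saying that $y_n$ has leading term $T$. The index $1$ is good. If $n$ is good, then so is $f(n)$ by (7), because $P$ is monic of degree $r-1$. Hence there are arbitrarily large good indices. If $n+1$ is good, then so is $n$, because $x_n=\lambda_nT+\mu_n+1/x_{n+1}$. Hence every index is good.

In particular $|x_{n+1}|>1$ for all $n\geq1$, so that $\lambda_nT+\mu_n$ is the polynomial part of $x_n$. Consequently $x_n=\alpha_n$ and $a_n=\lambda_nT+\mu_n$ for all $n\geq1$.

\vskip 0.3 cm
\noindent$\bullet$ {\it Step 4: the explicit formulas.} Let $j>l$. We iterate (5), noting that $(1/2)^r=1/2$ and $\hat0=0$. We find $w_j=1/2$ if $j\notin F$, and
$$w_j=w_i^{r^m}=\sigma_i^{r^{m-1}}\qquad\text{if }j=f^m(i)\in F.\eqno{(8)}$$
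Likewise $e_j=0$ if $j\notin G$. If $j=g^m(i)\in G$, then
$$e_j=(-a)^{(1-r^m)/2}e_i^{r^m}=(-a)^{(r^{m-1}(2-r)+1)/2}\,\pi_i^{r^{m-1}}\eqno{(9)}$$
and, by (3),
$$a+e_j^2=a(1+e_i^2/a)^{r^m}=a(1+a^{2-r}\pi_i^2)^{r^{m-1}}.\eqno{(10)}$$
Modulo $r$, the elements of $F$ are congruent to $l+1$ and those of $G$ to $l+1+k$, where $1\leq k\leq r-2$. So the sets $F$, $F+1$, $G+1$ are pairwise disjoint, and so are the sets $F$, $G$, $G+1$.

For $n>l+1$, the relation $(B_{n-1})$ reads
$$\lambda_{n-1}\lambda_n=\frac1{1-w_n}\cdot\frac1{w_{n-1}}\cdot\frac1{a+e_{n-1}^2}.$$
The three factors equal $2$, $2$ and $a^{-1}$, unless $n$ belongs to $F$, $F+1$ and $G+1$ respectively. At most one of these exceptions occurs, and the corresponding factor is then given by (8) or (10). With (6), this proves (i).

Finally let $n>l$. If $n\notin G\cup(G+1)$, then $e_n=e_{n-1}=0$ (recall that $e_l=0$), and $(A_n)$ gives $\mu_n=0$. If $n\in G$, then $w_n=w_{n+1}=1/2$ and $e_{n-1}=e_{n+1}=0$. So $(A_n)$ and $(A_{n+1})$ give $\mu_n/\lambda_n=e_n/2=-\mu_{n+1}/\lambda_{n+1}$. With (9), this proves (ii). \qed

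\vskip 0.5 cm
\noindent{\bf 5. Last comments}

The computation of Step 1 can be read backwards, and it then solves the conditions $(C_1)$, $(C_2)$ and $(C_3)$. One chooses freely $\lambda_1\in\F_q^*$ and $l$ admissible pairs $(w_i,e_i)$ with $e_l=0$. The remaining data are determined by $(A_i)$, $(B_i)$ and (4). Thus, for given $r$, $l$ and $a$, the theorem covers exactly $(q-1)(q-2)^l(q-\rho)^{l-1}$ choices of the data in $(*)$, where $\rho\in\{0,2\}$ is the number of square roots of $-a$ in $\F_q$.

We close with the classical origin of our parameters. Over the real numbers, take $a=-4$, $2w_{n+1}=1-\gamma_{2n-1}$ and $e_{n+1}=-2\gamma_{2n}$. Apart from the initial condition, $(A_n)$ and $(B_n)$ are then the relations of Geronimus, which express the Jacobi coefficients $-\mu_n/\lambda_n$ and $-1/(\lambda_n\lambda_{n+1})$ by means of Verblunsky coefficients $\gamma_j$ (see [15, Section 11]). The insertion of the values $1/2$ in (5) is the sieving of Al-Salam, Allaway and Askey [1] and of Charris and Ismail [4]. In terms of the $\gamma_j$, sieving is an insertion of zeros (see [3, Section 5.2]). Geronimo and Van Assche [5] obtain sieved polynomials by substituting a Chebyshev polynomial for the variable. The Chebyshev polynomial of degree $r$ is congruent to $T^r$ modulo $p$, and so the Proposition may be viewed as a counterpart of their construction, with the Frobenius map performing the substitution.

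\vskip 0.5 cm
\end{document}
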